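# Estimation Rates for Sparse Linear Cyclic Causal Models without Conditioning Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-sample guarantees for linear causal models typically rest on a bound for the edge weights or for a condition number. We show that no such bound is needed when the intervention targets are drawn at random, and that this randomization is necessary for the optimal rate. Consider all models on $p$ variables with in-degree at most $d\le p^{2/3}$, allowing arbitrary weights, cycles, hidden confounding and any noise with bounded second moments. From $n\gtrsim d^2\log p$ samples, a multiscale random design estimates the structure matrix with squared Frobenius error $pd\log^2 d\,\log p/n$. This is minimax optimal up to one factor $\log d$, and nearly the same rate holds from $n=d\,\mathrm{polylog}(p)$ on. In contrast, every fixed design has error at least $pd^{3/2}/(n\log d)$, and for large $d$ the classical systems of $O(\log p)$ experiments have unbounded error. For the entrywise loss, we determine the minimax rate $d\log p/n$ up to constants and attain it in polynomial time.

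## 1. Introduction

A linear structural equation model expresses each of $p$ variables as a weighted sum of its direct causes and a disturbance,
$$X=BX+Z .$$
The support of $B$ is the causal graph. Directed cycles represent feedback, and dependence among the coordinates of $Z$ represents hidden common causes. In this generality observation alone does not determine $B$, and one has to experiment.

Hyttinen, Eberhardt and Hoyer [HEH12, HEH13] settled the problem at the population level. The matrix $B$ is identified if, for every ordered pair of nodes, some experiment intervenes on the first and not on the second. Such *completely separating systems* need only $O(\log p)$ experiments, and the size of the weights plays no role.

Hütter and Rigollet [HR19] asked for the finite-sample counterpart when every node has at most $d$ parents. They assume independent standard Gaussian noise and $\|B\|_{\rm op}\le 1-\eta$. With $O(\log p)$ experiments, their likelihood estimator has squared Frobenius error $\eta^{-8}pd\log^3p/n$, provided $n$ exceeds a threshold larger than $p^4d^2$.

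The norm bound is a serious restriction. It excludes any edge of weight one, and any regulator that acts with weight $1/10$ on a hundred genes. It also cannot be checked before $B$ is known. This leaves the basic question open: how accurately can a sparse linear causal model be learned from experiments if sparsity is all we know?

In this paper we answer this question up to a factor $\log d$. The table gives the minimax rates at unit noise level, for large $d\le p^{2/3}$ and sufficiently large $n$.

| Design | Loss | Lower bound | Upper bound |
|---|---|---|---|
| randomized | $\Vert\hat B-B\Vert_F^2$ | $pd\log d\,\log p/n$ | $pd\log^2 d\,\log p/n$ |
| randomized | $\Vert\hat B-B\Vert_\infty^2$ | $d\log p/n$ | $d\log p/n$, in polynomial time |
| fixed | $\Vert\hat B-B\Vert_F^2$ | $pd^{3/2}/(n\log d)$ | $pd^2\log^2d\,\log^2p/n$ |
| fixed, not $d$-cover-free | either | $\infty$ | |

Up to $\log^2d$, the first row is the cost of $p$ sparse regressions with independent covariates and no confounding. The upper bounds allow cycles and confounders, while the lower bounds already hold for acyclic graphs with standard Gaussian noise.

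The obstruction is compensation. Strong backup pathways can cancel a perturbation, so that an edge shows only when about $d$ other nodes are all intervened on. An experiment that leaves a fraction $q$ of the nodes free carries data about a fraction $q$ of the equations, and leaves about $qd$ parents of each uncontrolled. Hence $q\approx1/d$ is safe but wastes a factor $d$ in sample size, whereas $q\approx 1/2$ is efficient but may be blind.

Our design uses all dyadic values of $q$. For each row of $B$, the estimator maintains a list that contains an accurate candidate and shrinks from scale to scale. The logarithm of its length is proportional to $qd$, which is what the roughly $qn$ samples at the next scale can afford.

### 1.1 Related work

The closest work is [HR19], whose model of interventions we adopt. For observational data, optimal sample sizes for equal-variance acyclic models are known under eigenvalue bounds [GTA22]. Daskalakis, Kandiros and Yao [DKY25] remove those bounds, but show that the sample size must still grow with $\max_j\sum_iB_{ij}^2$. Guarantees free of the condition number for undirected models appear in [MVL17, KKMM19]. Recent finite-sample results treat cyclic non-Gaussian models with bounded covariance eigenvalues [OHP26] and latent representations learned from few environments [LJA26].

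Experiments that intervene on each node with probability about $1-1/d$ were used in [KSB17] to learn acyclic graphs with latent variables from exact independence tests. Related covering designs appear in [ABDK18]. Our polynomial-time estimator uses this idea. Each row of (2.1) below is a sparse instrumental variable regression [GT11, PP22], and we make no assumption on the strength of its instruments.

We also borrow $\ell_1$ regression with outliers [KP19], the one-step correction [ZZ14], $Q$-aggregation [DRZ12], median selection [HS16], and a Fourier construction of indistinguishable mixtures [CJ10, KG24]. To our knowledge, the multiscale list estimator, the lower bounds, and the gap between fixed and randomized designs are new.

### 1.2 Structure of the paper

Section 2 describes the model. Section 3 states the lower bounds and then the upper bounds for two estimators. Appendix A introduces the hard instances, Appendices B–D prove the theorems, and Appendix E collects technical lemmas.

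### 1.3 Notation

Throughout, $1\le d<p$ and $L=\lceil\log_2(100d)\rceil\asymp\log(2d)$. The letters $c,C$ denote positive absolute constants that may change from line to line, and $a\lesssim b$ means $a\le Cb$. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_\infty$ for the largest absolute entry. The $i$th row of $B$ is $b_i^\top$.

## 2. Model and assumptions

An experiment is specified by its set $U\subseteq[p]$ of *free* nodes. All other nodes are set to independent standard Gaussian values:
$$X_j=\xi_j\quad(j\notin U),\qquad X_i=b_i^\top X+Z_i\quad(i\in U). \tag{2.1}$$
The experimenter draws and records a full vector $\xi\sim\mathcal N(0,I_p)$, whose coordinates in $U$ are not applied to the system.

A *design* is a possibly random sequence $U_1,\dots,U_n$ of free sets, one per sample. It is chosen without knowledge of $B$ before any data are seen, and the estimator knows it. It is *fixed* if it is not random.

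**A1 (Structure matrix).** $B$ has zero diagonal and at most $d$ nonzero entries in each row.

**A2 (Interventions).** Given the design, the triples $(\xi_t,Z_t,X_t)$, $t\le n$, are independent and satisfy (2.1) with $U=U_t$. Moreover, $\xi_t\sim\mathcal N(0,I_p)$ is independent of $Z_t$.

**A3 (Noise).** Given the design, $\mathbb E Z_{ti}^2\le\sigma^2$ for all $t$ and $i$.

The weights are unrestricted, and (2.1) need not have a unique solution. The noise may be dependent across nodes, may have nonzero mean, and may change its law between experiments. The upper bounds for row $i$ use only the $i$th structural equation, so they remain true if the other equations are dense or nonlinear.

We write $\mathcal G(p,d)$ for the submodel in which $B$ is acyclic and $Z_t\sim\mathcal N(0,I_p)$.

## 3. Main results

### 3.1 Lower bounds

Let $\pi$ be a uniformly random ordering of $[p]$, independent of the design, and set
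$$N(s)=\sum_{t=1}^n\mathbb P\big(\pi_1,\dots,\pi_s\notin U_t,\ \pi_{s+1}\in U_t\big).$$
This is the expected number of samples in which a typical node is free while $s$ typical others are intervened on.

**Theorem 1 (All designs).** *Let $d\le p/32$. For every design, every estimator $\hat B$ and every $0\le s<d$,*
$$\sup_{\mathcal G(p,d)}\mathbb P\Big(\|\hat B-B\|_\infty^2\ge c\,\frac{d\log p}{n}\Big)\ge\frac13, \tag{3.1}$$
$$\sup_{\mathcal G(p,d)}\mathbb P\Big(\|\hat B-B\|_F^2\ge c\,\frac{pd\log(p/d)}{(s+1)N(s)}\Big)\ge\frac13. \tag{3.2}$$
*If $N(s)=0$, then (3.2) holds with any finite threshold. For some $s<d$ we have $(s+1)N(s)\le 2n/\log(2d)$.*

So the Frobenius rate is at least $pd\log(2d)\log(p/d)/n$, and a good design has to cover every scale $s$. If each experiment intervenes on at most a fraction $\gamma<1$ of the nodes, then $N(s)\le\gamma^sn$ and the error is exponential in $d$.

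Fixed designs lose a polynomial factor.

**Theorem 2 (Fixed designs).** *Let $C\le d\le p^{2/3}$ and $n\ge d^2$. For every fixed design and every estimator,*
$$\sup_{\mathcal G(p,d)}\mathbb P\Big(\|\hat B-B\|_F^2\ge c\,\frac{p\,d^{3/2}}{n\log d}\Big)\ge\frac17 .$$

Call a system of experiments *$k$-cover-free* if, for each node $i$ and each set $K\not\ni i$ with $|K|\le k$, some experiment frees $i$ and intervenes on all of $K$. Complete separation is the case $k=1$.

**Proposition 3.** *Let $p\ge d+2$, and repeat each experiment of a fixed system $m$ times.*

1. *If the system is not $d$-cover-free, then $\sup_{\mathcal G(p,d)}\mathbb P(\|\hat B-B\|_\infty\ge a)\ge1/2$ for every $m$, every estimator and every $a>0$.*
2. *If it is $2d$-cover-free, then some estimator is consistent as $m\to\infty$, uniformly over A1–A3.*

For $p\ge d^3$, a $d$-cover-free system has at least $c\,d^2\log p/\log(2d)$ experiments [DR82, Fur96]. Thus $O(\log p)$ experiments identify every $B$, yet for large $d$ they give no uniform guarantee at any sample size.

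### 3.2 Upper bounds for the median estimator

#### 3.2.1 The median estimator

Let $R=\lceil C\log(p/\delta)\rceil$ and $m=\lfloor n/(200dR)\rfloor$. Independently $R$ times, assign the nodes to $100d$ classes uniformly at random. Each class is the free set of one experiment, from which we take two batches of $m$ samples.

To estimate $b_i$, use the $R$ experiments that free $i$, which we call *blocks*. On their pooled first batches, solve the linear program
$$\tilde b\in\arg\min_{\beta\in\mathbb R^p}\ \frac1{Rm}\sum_t|X_{ti}-\xi_t^\top\beta|+\frac{\|\beta\|_1}{8\sqrt d}.$$
On the second batch of each block, compute
$$\tilde b+\frac1m\sum_t\xi_t\,(X_{ti}-\xi_t^\top\tilde b). \tag{3.3}$$
Row $i$ of $\hat B_{\rm med}$ is the coordinatewise median of these $R$ vectors.

#### 3.2.2 Statistical performance

**Theorem 4.** *Assume A1–A3, $\delta\in(0,1/2)$ and $n\ge Cd^2\log(p/\delta)$. With probability at least $1-\delta$,*
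$$\|\hat B_{\rm med}-B\|_\infty^2\le C\sigma^2\,\frac{d\log(p/\delta)}{n}.$$

This matches (3.1). If all nonzero weights have magnitude at least $b_{\min}$, then thresholding recovers the graph in polynomial time from $C(d^2+\sigma^2d/b_{\min}^2)\log(p/\delta)$ samples. For $\sigma=1$, $b_{\min}\le d^{-1/2}$ and constant $\delta$, this order is optimal (Section B.1).

Keeping the $d$ largest entries of each row leaves an error with at most $2d$ nonzero entries, each at most $2\|\hat B_{\rm med}-B\|_\infty$. This gives
$$\max_i\|\hat b_i-b_i\|^2\le C\sigma^2d^2\log(p/\delta)/n. \tag{3.4}$$
The next estimator removes a factor $d$, up to logarithms.

### 3.3 Upper bounds for the multiscale estimator

#### 3.3.1 The multiscale estimator

**Design.** A *tree* gives each node $L$ independent fair bits. At level $\ell=1,\dots,L$, the first $\ell$ bits split $[p]$ into $2^\ell$ classes. Each class is the free set of one experiment, from which we take three batches of $n_\ell=2^{L-\ell}m$ samples. We use $R=\lceil C\log(1/\delta)\rceil$ independent trees and $m=\lfloor n/(3RL2^L)\rfloor$. There are $O(d\log(1/\delta))$ distinct experiments.

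**Data for one row.** Fix a tree and a node $i$, and write $b=b_i$. Let $V_\ell$ be the class of $i$ at level $\ell$, and put
$$k_\ell=2^{L-\ell}-1\quad(0\le\ell\le L),\qquad \epsilon=\sigma/\sqrt m .$$
For $a\in\{1,2\}$, a vector is *$a$-admissible* if its support has at most $ad$ elements, of which at most $ak_\ell$ lie in $V_\ell$ for every $\ell\ge1$.

For one batch of the experiment $V_\ell$, let $\Xi$ have rows $\xi_t^\top/\sqrt{n_\ell}$, and let $P$ be the orthogonal projector onto its column space. Let $\mathbb X$ be $P$ times the matrix with rows $X_t^\top/\sqrt{n_\ell}$, and let $y$ be the $i$th column of $\mathbb X$. Then
$$y=\mathbb Xb+z=\Xi b+(\mathbb X-\Xi)b+z,\qquad z=P\,(Z_{ti})_t/\sqrt{n_\ell}. \tag{3.5}$$
We add the subscript $\ell$ to these objects when needed.

Let $\mathcal W(k)$ be the union of the subspaces spanned by at most $k$ columns of $\mathbb X-\Xi$. It is a union of at most $p^k$ subspaces of dimension at most $k$. The columns of $\mathbb X-\Xi$ outside $V_\ell$ vanish, so $(\mathbb X-\Xi)v\in\mathcal W(ak_\ell)$ whenever $v$ is $a$-admissible.

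**Aggregation.** For a finite list $\mathcal C\subset\mathbb R^p$ and a probability vector $\pi$ on it, let $c_\pi=\sum_c\pi_cc$. For $x\in\mathbb R^p$, define $\mathrm{Agg}(\mathcal C,x)=c_{\hat\pi}$, where $\hat\pi$ minimizes
$$\|c_\pi-x\|^2+\tfrac12\textstyle\sum_c\pi_c\|c-c_\pi\|^2 .$$

**Step 1: initialization.** On the first batches, choose any $1$-admissible $\beta$ with $\max_\ell\|y_\ell-\mathbb X_\ell\beta\|\le15\sqrt p\,\epsilon$.

**Step 2: refinement.** The input is a pilot $\tilde b$ and a number $M\ge15\sqrt p$. Let $\mathcal C_0$ be a smallest $\epsilon$-net of the $d$-sparse vectors within distance $M\epsilon$ of $\tilde b$. For $\ell=1,\dots,L$, let $\mathcal N_\ell$ be a smallest $\epsilon$-net of
$$\{w\in\mathcal W(k_\ell):\ \|y-\Xi\tilde b-w\|\le3M\epsilon\}.$$
For each $w\in\mathcal N_\ell$, compute
$$\bar c\in\arg\min_{c\in\mathcal C_{\ell-1}}\|y-w-\Xi c\|,\qquad x=\bar c+\Xi^\top(y-w-\Xi\bar c), \tag{3.6}$$
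and put $\mathrm{Agg}(\mathcal C_{\ell-1},x)$ into the new list $\mathcal C_\ell$. Since $k_L=0$, the list $\mathcal C_L$ has a single element, which is the output.

We run Step 2 twice. The first run uses the second batches, the output of Step 1 as pilot, and $M=60\sqrt p\,2^{L^2}$. The second run uses the third batches, the output of the first run as pilot, and $M=C\sqrt p$. Choices are made by fixed measurable rules, and an empty set is replaced by $\{0\}$.

**Step 3: selection.** Among the $R$ outputs, let $\hat b_i$ be the center of a smallest ball that contains more than half of them.

#### 3.3.2 Statistical performance

**Theorem 5.** *Assume A1–A3, $\delta\in(0,1/2)$ and $n\ge CdL^2(\log p+L^2)\log(1/\delta)$. For each $i$, with probability at least $1-\delta$,*
$$\|\hat b_i-b_i\|^2\le C\sigma^2\,\frac{d\,L^2\log p\,\log(1/\delta)}{n}.$$

**Corollary 6.** *Under A1–A3, there are designs and estimators with the following guarantees.*

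1. *If $n\ge CdL^2(\log p+L^2)\log p$, then $\|\hat B-B\|_F^2\lesssim\sigma^2pdL^2\log^2p/n$ with probability at least $1-1/p$.*
2. *If $n\ge Cd^2\log p$, then $\|\hat B-B\|_F^2\lesssim\sigma^2pdL^2\log p/n$ with probability at least $0.9$.*
3. *If $n\ge Cd^2L^2(\log p+L^2)\log p$, then a fixed design with $O(d^2\log p)$ experiments gives $\|\hat B-B\|_F^2\lesssim\sigma^2pd^2L^2\log^2p/n$ with probability at least $1-1/p$.*

**Remark.** Three gaps remain. Part 2 exceeds the lower bound of Theorem 1 by a factor $\log d$. The multiscale estimator takes time exponential in $d$, and our best Euclidean bound in polynomial time is (3.4). For fixed designs, we only locate the exponent of $d$ between $3/2$ and $2$.

## Appendix A. Failure of separating systems for unbounded weights

### A.1 Relays

A *relay* of length $s\le d$ consists of a source $h$ without parents and of nodes $c_1,\dots,c_s$ with equations
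$$X_{c_k}=\Lambda X_h-\sum_{j<k}X_{c_j}+Z_{c_k}.$$
In a given sample, let $\tau_h$ be the least $k$ such that $c_k$ is free, with $\tau_h=0$ if there is none.

Fix $(\xi,Z)$ and let $\Lambda\to\infty$. Intervened nodes stay bounded, and the first free node equals $\Lambda X_h+O(1)$. Whenever $c_k$ is free, $\sum_{j\le k}X_{c_j}=\Lambda X_h+Z_{c_k}$, so all later free nodes stay bounded. Hence $X_{c_k}/\Lambda\to\mathbf 1\{\tau_h=k\}X_h$.

Take disjoint relays, indexed by their sources, and call the remaining nodes *targets*. For parameters $\theta_{ih0},\dots,\theta_{ihs}$, give target $i$ the weight $B_{ih}=\theta_{ih0}$ on $h$ and the weight $(\theta_{ihk}-\theta_{ih0})/\Lambda$ on $c_k$. The graph is acyclic, and the in-degree of $i$ is
$$\sum_h\big(\mathbf 1\{\theta_{ih0}\ne0\}+|\{k:\theta_{ihk}\ne\theta_{ih0}\}|\big). \tag{A.1}$$
As $\Lambda\to\infty$, the equation of a free target becomes
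$$X_i=\sum_h\theta_{ih\tau_h}X_h+Z_i. \tag{A.2}$$
Given the design, the sources are independent standard Gaussians, whether they are free or not.

**Lemma 7.** *Consider a prior on $\theta$ under which (A.1) is at most $d$ for all targets. In the model (A.2), let the estimator see the design, all $\xi_t$, the noise variables of the relays, and the targets. If every estimator of $(\theta_{ih0})$ fails a given criterion with probability at least $\alpha$, then every estimator of the entries $B_{ih}$ fails it with worst-case probability at least $\alpha$ over $\mathcal G(p,d)$.*

*Proof.* The law of the design, the $\xi_t$ and the relay noise depends on neither $\theta$ nor $\Lambda$. For each $\Lambda$, these variables determine all relay nodes. Given them, the free targets are independent Gaussians of unit variance whose means converge to those in (A.2). By dominated convergence, the joint law of $\theta$ and the data converges in total variation. The worst-case failure probability is therefore at least $\alpha-o(1)$ as $\Lambda\to\infty$. ∎

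### A.2 Proof of Proposition 3

1. Suppose that every experiment freeing $i$ also frees a node of $K$, where $i\notin K$ and $|K|\le d$. Build a relay on $K$ with a source $h\notin K\cup\{i\}$. Let $\theta_{ihk}=2a$ for $k\ge1$, let $\theta_{ih0}$ be uniform on $\{0,2a\}$, and set all other parameters to zero. The in-degree is at most $d$. Since $\tau_h\neq0$ whenever $i$ is free, the law (A.2) does not depend on $\theta_{ih0}$. Lemma 7 applies with $\alpha=1/2$.

2. Choose a $d$-sparse $\beta$ with $\beta_i=0$ such that $\|m^{-1}\sum_t\xi_t(X_{ti}-\beta^\top X_t)\|\le m^{-1/3}$ in every experiment that frees $i$. At $\beta=b_i$ this norm has second moment at most $p\sigma^2/m$, so $b_i$ is feasible with probability tending to one uniformly. Some experiment frees $i$ and intervenes on the support of $v=\beta-b_i$. There $v^\top X_t=v^\top\xi_t$, so $\|m^{-1}\sum_t\xi_t\xi_t^\top v\|\le2m^{-1/3}$. Since $m^{-1}\sum_t\xi_t\xi_t^\top\to I$, the claim follows. ∎

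## Appendix B. Proof of lower bounds

By Lemma 7 we may work in the model (A.2). Let $N_{ihk}$ be the number of samples in which $i$ is free and $\tau_h=k$. If the roles of the nodes are assigned uniformly at random and the relays have length $s$, then
$$\mathbb EN_{ih0}=N(s)\le\frac n{s+1},\qquad\sum_{s'\ge0}N(s')\le n,\qquad\mathbb E\sum_{k=1}^skN_{ihk}\le n. \tag{B.1}$$
Each inequality comes from a family of disjoint events for the random ordering $\pi$:

- For the first, specify which of $\pi_1,\dots,\pi_{s+1}$ is the only free one among them. These $s+1$ events are equally likely.
- For the second, specify the position of the first free node.
- For the third, specify the position of the second free node. It equals $k+1$ with probability $k\,\mathbb P(i,c_k\text{ free};\ c_1,\dots,c_{k-1}\text{ not free})$.

### B.1 Proof of Theorem 1

Say that target $i$ *listens* to $h$ if $\theta_{ih0}=\mu$ and $\theta_{ihk}=0$ for $k\ge1$. Parameters that are not mentioned are zero. By (A.2), the Kullback–Leibler divergence from the law in which $i$ listens to $h$ to the law in which it does not, all else being equal, is $\mu^2\,\mathbb EN_{ih0}/2$.

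**Entrywise bound.** Use one relay of length $d-1$. By (B.1), the roles can be fixed so that the average of $\mathbb EN_{ih0}$ over the $p-d\ge p/2\ge16$ targets is at most $n/d$. Let one uniformly chosen target listen, with $\mu^2=d\log(p/2)/(2n)$. By Fano's inequality, that target is misidentified with probability at least $1/2$. An estimate within $\mu/2$ in every entry would identify it, which proves (3.1).

For graph recovery, add $2$ to the weights from $c_1,\dots,c_{d-1}$ into every target. This shifts the data by a known amount and keeps the in-degree at most $d$. With $\mu=b_{\min}\le1\le\Lambda$, all nonzero weights have magnitude at least $b_{\min}$, and the graph reveals which target listens. So recovery fails with worst-case probability at least $1/2$ if $n\le d\log(p/2)/(2b_{\min}^2)$.

**Frobenius bound.** Use $r=\lfloor d/(s+1)\rfloor$ groups, each consisting of $G=\lfloor p/(2d)\rfloor\ge16$ relays of length $s$. At least $p/2$ targets remain. Fix the roles so that the average of $\mathbb EN_{ih0}$ over all pairs $(i,h)$ is at most $N(s)$. Independently for each target and group, let the target listen to one uniformly chosen source of the group. The in-degree is $r(s+1)\le d$.

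Put $\mu^2=\log G/(2N(s))$, with $\mu$ arbitrary if $N(s)=0$. For each target and group, guess the source with the largest $\hat B_{ih}$, and let $F$ be the fraction of wrong guesses. Applying Fano's inequality to each guess, conditionally on all other choices, and averaging gives
$$\mathbb EF\ge1-\frac{\mu^2N(s)/2+\log2}{\log G}\ge\frac12 .$$
Hence $\mathbb P(F\ge1/4)\ge1/3$. Each wrong guess contributes at least $\mu^2/2$ to the squared error. On this event, $\|\hat B-B\|_F^2\ge pr\mu^2/16$, which gives (3.2).

Finally, (B.1) implies
$$\min_{s<d}\,(s+1)N(s)\le n\Big/\sum_{j\le d}j^{-1}\le 2n/\log(2d).\qquad∎$$

### B.2 Proof of Theorem 2

Use $r=\lfloor c_1\sqrt d/\log d\rfloor\ge 1$ relays of length $d$, where $c_1$ is a small constant. At least $p/2$ targets remain. Call a pair $(i,h)$ *good* if
$$N_{ih0}\le8n/d\qquad\text{and}\qquad\sum_kkN_{ihk}\le8n .$$
By (B.1) and Markov's inequality, the roles can be fixed so that at least $3/4$ of the pairs are good. Because the design is fixed, the counts $N_{ihk}$ are now deterministic, and the prior may depend on them.

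**The prior.** Set $\mu=\sqrt{d/n}/30$ and $T=C\sqrt{\log d}$. For a good pair, let $\bar Q_k=2N_{ihk}+3\log(100d)$. By Cauchy–Schwarz and $n\ge d^2$,
$$\sum_{k=1}^d\sqrt{\bar Q_k}\lesssim\Big(\sum_{k\le d}\frac1k\Big)^{1/2}\Big(\sum_kkN_{ihk}\Big)^{1/2}+d\sqrt{\log d}\lesssim\sqrt{n\log d}.$$
Let $\nu_k^0,\nu_k^1$ be the measures of Lemma 11 for $(\mu,\bar Q_k,T)$. Independently for each good pair, draw a fair bit $\omega_{ih}$ and set $\theta_{ih0}=\mu\omega_{ih}$. Then draw $\theta_{ihk}\sim\nu_k^{\omega_{ih}}$ independently for $1\le k\le d$. For the other pairs, all parameters are zero.

The expected in-degree (A.1) of a target is at most
$$r\big(1+C\mu T\sqrt{n\log d}\big)\le Cr\sqrt d\log d\le d/10$$
if $c_1$ is small. So a row has in-degree at most $d$ with probability at least $0.9$. We call such rows *retained*, and replace the others by zero.

**Testing one bit.** Fix a good pair, ignore the replacement of row $i$ for the moment, and reveal the parameters of all other pairs. Given the sources, sufficient statistics for the $\theta_{ihk}$ are independent $\mathcal N(\theta_{ihk},1/Q_k)$ variables. Here $Q_k\sim\chi^2_{N_{ihk}}$ is the sum of $X_{th}^2$ over the corresponding samples. Three terms bound the total variation between $\omega_{ih}=0$ and $\omega_{ih}=1$:

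- The statistic $k=0$ contributes at most $\mathbb E\,\mu\sqrt{Q_0}/2\le\sqrt8/60<0.05$.
- The event that $Q_k>\bar Q_k$ for some $k\ge1$ has probability at most $0.01$.
- Off that event, the statistics $k\ge1$ contribute at most $Cde^{-T^2/4}\le0.01$. This follows from Lemma 11, because adding noise does not increase total variation.

Hence the guess $\mathbf 1\{\hat B_{ih}\ge\mu/2\}$ of $\omega_{ih}$ is wrong with probability at least $0.45$. Restoring the replacement of row $i$, the guess is wrong and the row is retained with probability at least $0.35$.

**Conclusion.** Let $F$ be the fraction of all pairs that are good, wrongly guessed and in a retained row. Then $\mathbb EF\ge\frac34\cdot0.35\ge\frac14$, so $\mathbb P(F\ge1/8)\ge1/7$. Each such pair contributes at least $\mu^2/4$ to the squared error. On this event,
$$\|\hat B-B\|_F^2\ge pr\mu^2/64\gtrsim pd^{3/2}/(n\log d).\qquad∎$$

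## Appendix C. Proof of upper bounds for the median estimator

Fix $i$, and write $b=b_i$, $S=\operatorname{supp}b$ and $n'=Rm$. The hypothesis gives $n'\ge Cd\log(p/\delta)$.

A block is *clean* if it frees no node of $S$. In a clean block, $X_{ti}=\xi_t^\top b+Z_{ti}$. Blocks are clean independently, each with probability at least $0.99$. A clean block is *good* if the mean of $|Z_{ti}|$ over its first batch is at most $100\sigma$. Given the design, clean blocks are good independently, each with probability at least $0.99$. By two applications of Hoeffding's inequality, at least $3R/4$ blocks are good with probability at least $1-2e^{-cR}$. Condition on a design and on first-batch noise for which this holds.

**Step 1: the pilot.** Let $s_t=1$ for samples in good blocks and $s_t=-1$ otherwise, and put
$$F(v)=\frac1{n'}\sum_ts_t|\xi_t^\top v| .$$
Then $\mathbb EF(v)\ge\frac12\sqrt{2/\pi}\,\|v\|\ge0.39\|v\|$.

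Consider the supremum of $\mathbb EF-F$ over $\{\|v\|\le1,\ \|v\|_1\le\sqrt d\}$. By symmetrization and contraction, its mean is at most $2\sqrt{2d\log(2p)/n'}\le1/64$. It is an $n'^{-1/2}$-Lipschitz function of $(\xi_t)$, so it is at most $1/32$ with probability at least $1-e^{-cn'}$. By homogeneity, on this event,
$$F(v)\ge0.39\|v\|-\tfrac1{32}\big(\|v\|+\|v\|_1/\sqrt d\big)\quad\text{for all }v. \tag{C.1}$$

Now let $v=\tilde b-b$ and $e_t=X_{ti}-\xi_t^\top b$. The difference $|e_t-\xi_t^\top v|-|e_t|$ is always at least $-|\xi_t^\top v|$. In a good block it is at least $|\xi_t^\top v|-2|Z_{ti}|$. The optimality of $\tilde b$ therefore gives
$$F(v)\le200\sigma+\frac{\|v_S\|_1-\|v_{S^c}\|_1}{8\sqrt d}.$$
Together with (C.1) and $\|v_S\|_1\le\sqrt d\|v\|$, this yields $(0.39-\frac3{16})\|v\|\le200\sigma$. Thus $\|v\|\le1000\sigma$.

**Step 2: the median.** Condition on all first batches. In a clean block, coordinate $j$ of (3.3) equals
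$$\tilde b_j+m^{-1}\sum_t\xi_{tj}(Z_{ti}-\xi_t^\top v).$$
It has mean $b_j$ and variance at most $(\sigma^2+2\|v\|^2)/m$. By Chebyshev's inequality, it is within $C\sigma/\sqrt m$ of $b_j$ with probability at least $0.99$, independently across blocks. So the median is within this distance with probability at least $1-e^{-cR}$. A union bound over $i$ and $j$ proves Theorem 4. ∎

## Appendix D. Proof of upper bounds for the multiscale estimator

### D.1 Notation and lemmas

Fix a row $b=b_i$ and condition on the design. For one batch, let $s_\ell^2$ be the mean of $Z_{ti}^2$ at level $\ell$, so that $\|z_\ell\|\le s_\ell$.

The projector $P$ is rotation invariant in law, independent of the noise, and of rank at most $p$. Hence $\mathbb E\|z_\ell\|^2\le p\sigma^2/n_\ell$, and these bounds sum to at most $2p\epsilon^2$. By Markov's inequality, each of the events
$$\max_\ell\|z_\ell\|\le15\sqrt p\,\epsilon,\qquad\sum_\ell s_\ell^2\le100L\sigma^2 \tag{D.1}$$
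has probability at least $0.99$. We will use repeatedly that $k_{\ell-1}\le2n_\ell/m$ and $k_0\ge d$.

The first lemma shows that the levels together see every admissible direction, whatever the free variables do.

**Lemma 8.** *Let $\kappa=2^{-L^2-1}$ and $m\ge C(\log p+L^2)$. With probability at least $0.99$, every $2$-admissible $v$ satisfies $\max_\ell\|\mathbb X_\ell v\|\ge\kappa\|v\|$.*

The second shows that a crude pilot can be refined at a cost that is logarithmic in its error.

**Lemma 9.** *Suppose that $b$ is $1$-admissible, and that $\tilde b$ is independent of the batch with $\|\tilde b-b\|\le M\epsilon$. If $M\ge15\sqrt p$ and $m\ge CL\log(pM)$, then with probability at least $0.97$ the output $\hat b$ of Step 2 satisfies*
$$\|\hat b-b\|^2\le C\epsilon^2L\log(pM).$$

### D.2 Proof of Theorem 5

Let $S=\operatorname{supp}b$, and call a tree *balanced* if $b$ is $1$-admissible for it. Since $i\notin S$, the sequence $2^\ell|S\cap V_\ell|$ is a nonnegative martingale with mean $|S|\le d$. By Doob's inequality, it stays below $2^L\ge100d$ with probability at least $0.99$, and then the tree is balanced. So at least $0.9R$ trees are balanced with probability at least $1-e^{-cR}$. Condition on such a design.

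The hypothesis gives $m\ge CL(\log p+L^2)$. Consider a balanced tree.

- On the first event in (D.1), $b$ is feasible in Step 1. The error $v$ of Step 1 is then $2$-admissible, with $\max_\ell\|\mathbb X_\ell v\|\le30\sqrt p\,\epsilon$. Lemma 8 gives $\|v\|\le60\sqrt p\,2^{L^2}\epsilon$.
- By Lemma 9, the first refinement has squared error at most $C\epsilon^2L(\log p+L^2)\le Cp\epsilon^2$.
- By Lemma 9 again, the second refinement has squared error at most $r^2:=C\epsilon^2L\log p$.

All of this holds with probability at least $0.92$, independently across balanced trees. So with probability at least $1-e^{-cR}$, more than half of the $R$ outputs are within $r$ of $b$. The ball selected in Step 3 then has radius at most $2r$ and contains one of these outputs. Hence $\|\hat b_i-b\|\le3r$. Substituting $\epsilon^2\lesssim\sigma^2RLd/n$ completes the proof. ∎

### D.3 Proof of Lemma 8

Let $\mathcal S_\ell$ be the set of $2$-admissible $v$ with $\|v\|\le1$ and $\|\mathbb X_jv\|\le\kappa$ for all $1\le j\le\ell$. Put
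$$A=4\sqrt d,\qquad D_\ell=2^{L\ell}\kappa,\qquad T_\ell=(5Ap/\kappa)^{2k_\ell}.$$
We show by induction that $\mathcal S_\ell$ splits into at most $T_\ell$ cells of diameter at most $D_\ell$, in a way that depends only on the levels up to $\ell$. For $\ell=0$ this is the volumetric bound.

For the induction step, pick one representative in each cell of $\mathcal S_{\ell-1}$. The matrix $\Xi=\Xi_\ell$ is independent of these points. Consider the event that all columns of $\Xi$ have norm at most $2$, and that $\|\Xi(u-u')\|\ge\|u-u'\|/2$ for all representatives $u,u'$. It fails with probability at most $(p+T_{\ell-1}^2)e^{-cn_\ell}$. Since $\log T_{\ell-1}\lesssim(n_\ell/m)(\log p+L^2)$, these probabilities sum over $\ell$ to at most $0.01$.

On this event, every $4d$-sparse $v$ satisfies $\|\Xi v\|\le2\|v\|_1\le A\|v\|$. Passing to representatives and back, we obtain
$$\|v-v'\|\le2\|\Xi(v-v')\|+(2+4A)D_{\ell-1}\qquad(v,v'\in\mathcal S_{\ell-1}). \tag{D.2}$$

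For $v\in\mathcal S_\ell$, the vector $(\Xi-\mathbb X)v$ lies in $\mathcal W(2k_\ell)$, is within $\kappa$ of $\Xi v$, and has norm at most $2A$. The part of $\mathcal W(2k_\ell)$ of norm at most $2A$ has a $\kappa$-net with at most $T_\ell$ points. Split $\mathcal S_\ell$ according to the net point nearest to $(\Xi-\mathbb X)v$. Two vectors in the same cell satisfy $\|\Xi(v-v')\|\le4\kappa$. By (D.2), their distance is at most
$$8\kappa+(2+4A)D_{\ell-1}\le8AD_{\ell-1}\le D_\ell .$$
This completes the induction.

Finally, $T_L=1$ and $D_L=1/2$. Since $0\in\mathcal S_L$, the set $\mathcal S_L$ contains no unit vector. ∎

### D.4 Proof of Lemma 9

By the volumetric bound, $|\mathcal C_\ell|\le(7pM)^{k_\ell}$ for $0\le\ell\le L$. Let $\Delta_\ell$ be the distance from $b$ to $\mathcal C_\ell$, so that $\Delta_0\le\epsilon$. Put $\rho^2=C_1\log(pM)/m$ for a large constant $C_1$. By the hypothesis on $m$, we may assume $96L\rho^2\le1$.

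**Stochastic error.** At level $\ell$, let $\mathcal U$ be the set of normalized differences of distinct points of $\mathcal C_{\ell-1}\cup\{b,\tilde b\}$. This set is independent of the level-$\ell$ data, and $\log|\mathcal U|\lesssim(n_\ell/m)\log(pM)$.

Since $P\Xi=\Xi$, given the noise we have $u^\top\Xi^\top z\sim\mathcal N(0,s_\ell^2/n_\ell)$ for every fixed unit vector $u$. Bernstein's inequality and a union bound show that
$$|u^\top(\Xi^\top\Xi-I)u'|\le\rho,\qquad|u^\top\Xi^\top z|\le\rho s_\ell\qquad(u,u'\in\mathcal U) \tag{D.3}$$
fails with probability at most $e^{-10n_\ell/m}$. So (D.1) and (D.3) hold at all levels with probability at least $0.97$, and we work on this event. In particular, $1/2\le\|\Xi u\|\le2$ for $u\in\mathcal U$.

**One level.** The vector $w^*=(\mathbb X-\Xi)b$ lies in $\mathcal W(k_\ell)$. By (3.5),
$$\|y-\Xi\tilde b-w^*\|\le\|\Xi(b-\tilde b)\|+\|z\|\le3M\epsilon .$$
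So some $w\in\mathcal N_\ell$ satisfies $y-w=\Xi b+z+e$ with $\|e\|\le\epsilon$. The vector $e$ may depend on the data in any way.

Let $\bar c$ and $x$ be given by (3.6) for this $w$. Comparing $\bar c$ with the point of $\mathcal C_{\ell-1}$ nearest to $b$ gives
$$\tfrac12\|b-\bar c\|\le\|\Xi(b-\bar c)\|\le2\Delta_{\ell-1}+2(s_\ell+\epsilon).$$
Moreover,
$$x-b=(\Xi^\top\Xi-I)(b-\bar c)+\Xi^\top z+\Xi^\top e .$$
By (D.3), every $u\in\mathcal U$ therefore satisfies
$$|u^\top(x-b)|\le4\rho\Delta_{\ell-1}+5\rho s_\ell+6\epsilon .$$
Since $\mathrm{Agg}(\mathcal C_{\ell-1},x)\in\mathcal C_\ell$, Lemma 10 yields
$$\Delta_\ell^2\le(1+96\rho^2)\Delta_{\ell-1}^2+150\rho^2s_\ell^2+216\epsilon^2 .$$

**Summation.** We have $(1+96\rho^2)^L\le3$. Iterating the last inequality and using (D.1),
$$\Delta_L^2\lesssim L\rho^2\sigma^2+L\epsilon^2\lesssim\epsilon^2L\log(pM).$$
The list $\mathcal C_L$ consists of $\hat b$ alone, which proves the lemma. ∎

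### D.5 Proof of Corollary 6

1. Take $\delta=p^{-2}$ in Theorem 5 and sum over the rows.

2. Let $J=\lceil\log d\rceil+1$ and $r^2=C\sigma^2dL^2\log p/n$. For $j\le J$, run the multiscale estimator on $\lfloor n/(4j^2)\rfloor$ samples with $\delta=e^{-j}$. Theorem 5 applies because $L^7\lesssim d$. For each row it gives a ball $\mathcal D_j$ of radius $j^{3/2}r$ that contains $b_i$ with probability at least $1-e^{-j}$.

   With $\lfloor n/2\rfloor$ further samples, (3.4) gives balls $\mathcal D_{J+1}$ of radius $\sqrt d\,r$. They contain the corresponding rows simultaneously on an event $\mathcal A$ of probability at least $0.95$.

   Start from the center of $\mathcal D_1$ and project successively onto $\mathcal D_2,\dots,\mathcal D_{J+1}$. Projecting onto a ball that contains $b_i$ does not increase the error. On $\mathcal A$, the final error is thus at most the diameter of $\mathcal D_{j+1}$, where $j$ is the last index with $b_i\notin\mathcal D_j$. If there is no such index, it is at most $r$. Hence
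$$\mathbb E\big[\|\hat b_i-b_i\|^2\mathbf 1_{\mathcal A}\big]\le r^2\Big(1+4\sum_{j\ge1}e^{-j}(j+1)^3+4de^{-J}\Big)\lesssim r^2 .$$
Sum over $i$ and apply Markov's inequality.

3. Whether a tree is balanced depends only on $i$ and the support $S$. Take $R=\lceil Cd\log p\rceil$. By a union bound over the at most $(p+1)^{d+1}$ pairs $(i,S)$, some choice of trees has at least $0.9R$ balanced trees for every pair. Fix this choice, apply the rest of Section D.2, and take a union bound over the rows. ∎

## Appendix E. Technical lemmas

The following is a deterministic form of the $Q$-aggregation argument of [DRZ12].

**Lemma 10.** *Let $c^*\in\mathcal C$, and suppose that $\langle c-c^*,x-b\rangle\le\gamma\|c-c^*\|$ for all $c\in\mathcal C$. Then*
$$\|\mathrm{Agg}(\mathcal C,x)-b\|^2\le\|c^*-b\|^2+2\gamma^2 .$$

*Proof.* The objective defining $\hat\pi$ equals $\frac12\|c_\pi\|^2$ plus an affine function of $\pi$. So its value at the point mass on $c^*$ exceeds its minimum by at least $\frac12\|c^*-\hat c\|^2$, where $\hat c=c_{\hat\pi}$. This reads
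$$\|c^*-x\|^2\ge\|\hat c-x\|^2+\tfrac12\textstyle\sum_c\hat\pi_c\|c-c^*\|^2 .$$
Consequently,
$$\|\hat c-b\|^2-\|c^*-b\|^2\le\sum_c\hat\pi_c\Big(2\langle c-c^*,x-b\rangle-\tfrac12\|c-c^*\|^2\Big)\le2\gamma^2.\qquad∎$$

The next lemma adapts the constructions of [CJ10, KG24].

**Lemma 11.** *For $\mu,Q>0$ and $T\ge1$, there are probability measures $\nu^0,\nu^1$ on $\mathbb R$ such that $\nu^\omega(\{\omega\mu\})\ge1-C\mu T\sqrt Q$ for $\omega\in\{0,1\}$, and*
$$\mathrm{TV}\big(\nu^0*\mathcal N(0,1/Q),\ \nu^1*\mathcal N(0,1/Q)\big)\le Ce^{-T^2/4}.$$

*Proof.* By scaling, take $Q=1$. Fix a real Schwartz function $K$ whose Fourier transform equals $1$ on $[-1,1]$. Let $K_T=TK(T\cdot)$ and $g=K_T(\cdot-\mu)-K_T$. Since $\int g=0$, its positive and negative parts have the same mass $a\le\mu T\|K'\|_1$. Define
$$\nu^0=\frac{\delta_0+g_+}{1+a},\qquad\nu^1=\frac{\delta_\mu+g_-}{1+a}.$$
The atoms have the required mass, and $(1+a)(\nu^1-\nu^0)=(\delta_\mu-\delta_0)*(\delta_0-K_T)$.

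The total variation is therefore at most $\|f\|_1$, where $f=\varphi-K_T*\varphi$ and $\varphi$ is the standard Gaussian density. The Fourier transform $\hat f(u)=(1-\hat K(u/T))e^{-u^2/2}$ vanishes on $[-T,T]$. By Cauchy–Schwarz and Plancherel's identity,
$$\|f\|_1\lesssim\|\hat f\|_2+\|\hat f'\|_2\lesssim e^{-T^2/4}.\qquad∎$$

We also used the following standard facts [Tsy09, BLM13, Ver18].

- **Fano's inequality.** Any test between $G$ equally likely laws $P_g$ errs with probability at least $1-\big(G^{-1}\sum_g\mathrm{KL}(P_g\|P_0)+\log2\big)/\log G$, for every reference law $P_0$.
- **Volumetric bound.** A ball of radius $r$ in dimension $k$ has an $\epsilon$-net with at most $(1+2r/\epsilon)^k$ points.
- **Bernstein's inequality.** If $\Xi$ has $n$ rows and independent $\mathcal N(0,1/n)$ entries, then $\mathbb P(|u^\top(\Xi^\top\Xi-I)u'|>\rho)\le2e^{-cn\rho^2}$ for unit vectors $u,u'$ and $\rho\le1$.
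- **Chi-square tail.** $\mathbb P(\chi^2_N>2N+3x)\le e^{-x}$ for $x>0$.
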